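# Replaying Executions: A Short Soundness Proof for Generalised Projection in Asynchronous Multiparty Session Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiparty session types describe a protocol by a global type and derive a local type for each role by projection. Majumdar, Mukund, Stutz and Zufferey generalised projection so that a role may wait for several senders at once. Their main theorem states that every projectable global type is implementable. Its proof, like later proofs of related results, grows an execution event by event and has to revise a path through the global type when a role makes a choice.

In this paper, we give a short proof that never revises anything. It takes a whole finite execution and replays it against the global type from the top, in one induction. For infinite executions, the printed theorem needs a correction of the kind found by Li and Wies. We prove the corrected theorem for all projectable types. We also prove the printed theorem for exactly those types for which it is true, and identify them by a condition on cycles.

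**Keywords:** multiparty session types, projection, communicating state machines

## 1 Introduction

Processes that communicate through buffered channels see only their own sends and receives, and it is undecidable whether such a system can deadlock [2]. Multiparty session types (MSTs) [5] avoid this question by design. One writes the whole protocol as a *global type* and *projects* it on to a *local type* for each role. A soundness theorem then promises that the local types, run together, are deadlock free and do exactly what the global type prescribes.

Majumdar, Mukund, Stutz and Zufferey [10] extended projection to protocols such as load balancing, where a role learns the outcome of a choice from which sender contacts it. Their main theorem says that every projectable global type is implementable. At its heart is the claim that all roles agree on a path through the global type, although a role may act long before the choices preceding its action have been made.

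Existing proofs of such agreement [10, 6, 7, 8] extend an execution by one event at a time and maintain a path that explains it. The difficult step is a send. The path may already have guessed the sender's choice, and guessed wrongly. It must then be replaced, and everything the other roles have done in the meantime must be shown to fit the replacement.

In this paper, we take the entire execution as given and build the path from its first edge onwards. At a choice, we look up the sender's first event in the execution, take that branch, and delete the exchange from the execution. If the sender has no event left, we head for a role that has one. No later event can contradict these decisions, so the difficult step disappears. It remains to check that the receiver does not take some other message first. The same induction settles this, applied to the part of the execution before that reception.

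Read literally, the theorem of [10] is false (Example 14). Its semantics requires a single infinite path to explain an infinite execution, a defect that Li and Wies [8] discovered in later work. We prove deadlock freedom and fidelity for every projectable type when the path may depend on the finite prefix being explained. We then show that the literal statement holds if and only if no loop can postpone a send forever. Apart from König's lemma, we use no earlier result.

## 2 Session Types with Generalised Choice

This section recalls the types and the projection of [10].

### 2.1 Global and Local Types

Fix a finite set of roles and a set of messages. The *send* $p\triangleright q!m$ is an event of role $p$, and the *receive* $q\triangleleft p?m$ is an event of role $q$. Both use the channel from $p$ to $q$.

**Definition 1 (Syntax).** Global types, and local types for a role $r$, are given by

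$$G ::= 0 \mid \sum_{i\in I} p\to q_i{:}m_i.\,G_i \mid \mu t.G \mid t,$$

$$L ::= 0 \mid \bigoplus_{a\in I} a.L_a \mid \mathop{\&}_{a\in I} a.L_a \mid \mu t.L \mid t .$$

Index sets are finite and nonempty. In a global choice, $q_i\ne p$ and the pairs $(q_i,m_i)$ are distinct. In an internal choice $\bigoplus$, the set $I$ consists of sends of $r$, abbreviated $q!m$. In an external choice $\&$, it consists of receives of $r$, abbreviated $q?m$.

We fix a closed global type $\mathbf G$ whose bound variables are distinct and whose recursion is guarded. "Subterm" always means an occurrence of a subterm.

The subterms of $\mathbf G$ form a graph. A choice has an edge labelled $p\to q_i{:}m_i$ to each $G_i$, and this edge *involves* $p$ and $q_i$. Unlabelled edges lead from $\mu t.G$ to $G$ and from $t$ to its binder. A path is *maximal* if it is infinite or ends in $0$. Every finite path extends to a maximal one. By guardedness, every cycle contains a labelled edge.

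**Example 2 (Load balancing).** A client $c$ contacts a server $s$, which delegates to one of two workers:

$$\mu t.\ c\to s{:}\mathit{req}.\ \sum_{i\in\{1,2\}} s\to w_i{:}\mathit{req}.\ w_i\to c{:}\mathit{reply}.\ t .$$

The client's local type is $\mu t.\,s!\mathit{req}.\,(w_1?\mathit{reply}.t \mathbin{\&} w_2?\mathit{reply}.t)$. Waiting for both workers is safe because only the chosen one can reply before the client moves again.

### 2.2 Projection and Merge

**Available messages.** The set $\mathrm{avail}(B,T,G)$ collects the receives whose message can reach the head of its channel from $G$ while the roles in $B$ are blocked. The set $T$ records the loops already entered.

- $\mathrm{avail}(B,T,0)=\emptyset$.
- $\mathrm{avail}(B,T,\mu t.G)=\mathrm{avail}(B,T\cup\{t\},G)$.
- $\mathrm{avail}(B,T,t)$ is $\emptyset$ if $t\in T$. Otherwise it is $\mathrm{avail}(B,T,\mu t.G)$, where $\mu t.G$ binds $t$.
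- For $G=\sum_i p\to q_i{:}m_i.G_i$ with $p\in B$, the set is $\bigcup_i \mathrm{avail}(B\cup\{q_i\},T,G_i)$.
- For the same $G$ with $p\notin B$, it is $\bigcup_i\big(\{q_i\triangleleft p?m_i\}\cup(\mathrm{avail}(B,T,G_i)\setminus R_i)\big)$, where $R_i$ is the set of all receives of $q_i$ from $p$.

During projection, each external choice is annotated with a set $M$ of receives and written $\&^M$.

**Definition 3 (Merge).** The partial operator $\sqcap$ is defined by

$$0\sqcap 0=0,\qquad t\sqcap t=t,\qquad \mu t.L\sqcap\mu t.L'=\mu t.(L\sqcap L'),$$

$$\Big(\bigoplus_{a\in I}a.L_a\Big)\sqcap\Big(\bigoplus_{a\in I}a.L'_a\Big)=\bigoplus_{a\in I}a.(L_a\sqcap L'_a),$$

$$\Big(\&^{M}_{a\in I}\,a.L_a\Big)\sqcap\Big(\&^{M'}_{a\in J}\,a.L'_a\Big)=\&^{M\cup M'}_{a\in I\cup J}\,a.L''_a .$$

The last clause requires $(I\setminus J)\cap M'=(J\setminus I)\cap M=\emptyset$. There $L''_a$ is $L_a$, $L'_a$ or $L_a\sqcap L'_a$, according as $a$ lies in $I$ only, in $J$ only, or in both. Several types are merged two at a time.

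**Definition 4 (Projection).** Fix a role $r$. The partial map $G\mapsto G{\upharpoonright}^E$ has a parameter $E$, the set of variables bound since the last edge involving $r$.

- $0{\upharpoonright}^E=0$ and $t{\upharpoonright}^E=t$.
- Let $L=G{\upharpoonright}^{E\cup\{t\}}$. Then $(\mu t.G){\upharpoonright}^E$ is $0$ if $L=t$, and $\mu t.L$ otherwise.
- A choice $\sum_i r\to q_i{:}m_i.G_i$ projects to $\bigoplus_i q_i!m_i.(G_i{\upharpoonright}^\emptyset)$.
- A choice $\sum_i p\to q_i{:}m_i.G_i$ with $p\ne r$ projects to the merge of the types $G_i{\upharpoonright}^E$ with $q_i\neq r$ and, if some $q_i$ is $r$, the type
$$\&^M_{i:\,q_i=r}\ p?m_i.(G_i{\upharpoonright}^\emptyset),\qquad M=\bigcup_{i:\,q_i=r}\mathrm{avail}(\{r\},\emptyset,G_i).$$
Arguments of this merge that are variables in $E$ may be *dropped*, provided one argument remains.

The projection of $\mathbf G$ on to $r$ is $\mathbf G{\upharpoonright}^\emptyset$. If it is defined for every role, $\mathbf G$ is *projectable*.

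**Remark 5.** Our presentation differs from [10] in three respects.

1. There, all subterms are annotated, but only the annotations of external choices are ever tested. Their extra clause for merging equal types is an instance of Definition 3.
2. There, merging two loops renames a variable. We instead let local types name each variable by the nesting depth of its binder in $\mathbf G$. Projection removes a binder only together with its body, so merged binders already have the same name.
3. There, the definition drops every variable in $E$, while the examples keep one when nothing else remains. Our proof works whichever are dropped. It therefore covers both readings, and also the preliminary projection of [10], which drops none.

## 3 Type Soundness

### 3.1 Languages and Implementability

For a word $w$ of events, $w|_r$ is the subword of events of $r$. The word is *FIFO* if, in every prefix and on every channel, the sequence of messages received is a prefix of the sequence sent. For a path $\rho$, we obtain $\mathrm{word}(\rho)$ by replacing each label $p\to q{:}m$ with $(p\triangleright q!m)(q\triangleleft p?m)$. We write $\rho|_r$ for $\mathrm{word}(\rho)|_r$.

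**Execution language.** A *swap* exchanges two adjacent events of different roles, unless they are a send and a receive on one channel and that channel is empty just before them. This summarises the four rules of [10]. Swaps are reversible, and they preserve the FIFO property and every $w|_r$. For finite words, write $u\sim v$ if swaps turn $u$ into $v$, and $u\preceq v$ if $uz\sim v$ for some $z$.

The *execution language* $\mathcal C$ of $\mathbf G$ consists of

- the finite words $w\sim\mathrm{word}(\rho)$, where $\rho$ is a finite maximal path from $\mathbf G$, and
- the infinite words $w$ for which there is an infinite path $\rho$ from $\mathbf G$ such that each finite prefix of $w$ is $\preceq$ some finite prefix of $\mathrm{word}(\rho)$.

We obtain $\overline{\mathcal C}$ by adding every infinite word whose finite prefixes are all prefixes of words in $\mathcal C$.

We say that $w$ **follows** $\rho$ if $w$ is FIFO and $w|_r$ is a prefix of $\rho|_r$ for every $r$. The events of $\rho$ in these prefixes are said to *occur*. Since $w$ is FIFO, the receive of an edge occurs only if its send occurs earlier in $w$. The following routine lemma, proved in Appendix A, lets us forget about swaps.

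**Lemma 6.**

1. *A finite word $w$ follows a finite path $\rho$ if and only if $w\preceq\mathrm{word}(\rho)$.*
2. *The infinite words of $\mathcal C$ are those that follow an infinite path from $\mathbf G$. The finite ones are the FIFO words $w$ for which some finite maximal path $\rho$ from $\mathbf G$ has $w|_r=\rho|_r$ for all $r$.*
3. *A finite word is a prefix of a word in $\mathcal C$ if and only if it follows a path from $\mathbf G$.*

**Communicating state machines.** A *communicating state machine* (CSM) has one finite state machine per role, connected by pairwise unbounded FIFO channels [2]. A run is *maximal* if it is infinite, or if it ends with all machines in final states and all channels empty. The language $\mathcal L(\mathcal A)$ of a CSM $\mathcal A$ is the set of traces of its maximal runs. The CSM is *deadlock free* if every finite run extends to a maximal one.

**Definition 7 (Implementability [10]).** A CSM *implements* $\mathbf G$ if it is deadlock free and its language is $\mathcal C$.

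Let $L$ be the projection of $\mathbf G$ on to $r$. It has $\varepsilon$-moves from each binder to its body and from each variable to its binder. For a subterm $K$ of $L$, let $\widehat K$ be the choice that $\varepsilon$-moves lead to from $K$, or $0$ if they lead to none.

The machine $A_r$ has as states the choices of $L$ and the single final state $0$. It starts in $\widehat L$, and a branch $a.K$ gives an $a$-transition to $\widehat K$. This is the machine of [10] with its $\varepsilon$-moves contracted. It is deterministic, and only its final state has no transitions.

Let $\mathcal A$ be the CSM of these machines. A finite or infinite word $w$ is a trace of $\mathcal A$ exactly when it is FIFO and every $A_r$ can read $w|_r$.

### 3.2 Projectability implies Implementability

**Definition 8.** $\mathbf G$ *postpones a send* if, for some role $r$, there are a cycle and a path from that cycle to a choice with sender $r$, neither of which involves $r$.

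**Theorem 9.** *Let $\mathbf G$ be projectable and let $\mathcal A$ be the CSM of its projections.*

- *(a) $\mathcal A$ is deadlock free and $\mathcal L(\mathcal A)=\overline{\mathcal C}$.*
- *(b) If $\mathbf G$ postpones no send, then $\mathcal A$ implements $\mathbf G$. If $\mathbf G$ postpones a send, then no CSM implements it.*

Part (a) is the soundness theorem with the corrected semantics. Part (b), proved in Section 4, recovers the printed statement wherever it is true.

For (a), we first show that each subterm of $\mathbf G$ determines a state of each machine. We then replay executions along the graph of $\mathbf G$, keeping track of these states.

**Example 10.** Let $\mathbf G=(p\to q{:}a.\ r\to q{:}m.\,0)+(p\to q{:}b.\ r\to q{:}m.\,0)$, and consider the trace $(r\triangleright q!m)(p\triangleright q!b)$. A proof that reads this trace from left to right has to explain the first event by a branch, and may pick the wrong one. The replay asks first what $p$ did. It takes branch $b$, deletes $p\triangleright q!b$, and continues with $r\triangleright q!m$.

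### 3.3 Projection Preserves Behaviours

The next lemma contains everything we need to know about projection.

**Lemma 11 (Views).** *For each role $r$, one can assign to every subterm $G$ of $\mathbf G$ a state $[G]_r$ of $A_r$, its* view*, such that $[\mathbf G]_r$ is the initial state and the following hold.*

- **(V1)** *For every edge $x$ from $G$ to $G'$, reading $x|_r$ takes $A_r$ from $[G]_r$ to $[G']_r$. In particular, the views are equal if $x$ does not involve $r$.*
- **(V2)** *If $G$ is a choice with sender $r$, every transition from $[G]_r$ is the send of a branch of $G$.*
- **(V3)** *If an edge $p\to r{:}m$ leads from $G$ to $G'$, every transition from $[G]_r$ is a receive. Those with a sender other than $p$ are not in $\mathrm{avail}(\{r\},\emptyset,G')$.*
- **(V4)** *If no path from $G$ involves $r$, then $[G]_r=0$.*

*Proof.* Write $G{\upharpoonright}$ for the projection of $G$, with the set $E$ at which it is reached, and let $L=\mathbf G{\upharpoonright}$.

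Define $K\sqsubseteq K'$ inductively. The two types must have the same outermost form and related corresponding continuations. The only difference allowed is that $\&^M_I$ may become $\&^{M'}_J$, where

$$I\subseteq J,\qquad M\subseteq M',\qquad (J\setminus I)\cap M=\emptyset .$$

This relation is reflexive and transitive. By induction on Definition 3, each argument of a merge is $\sqsubseteq$ the result.

Projection discards dropped continuations and the bodies of loops that become $0$. Call these subterms, and everything within them, *lost*. Call the other subterms *kept*. A discarded subterm projects to a variable in its set $E$. By Definition 4, a subterm with this property is either that variable, or a choice not involving $r$ whose continuations have the same property. Hence binders and choices involving $r$ are kept, and the descent to a lost variable from its binder does not involve $r$.

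Working downwards from $\nu(\mathbf G)=L$, we give each kept $G$ a subterm $\nu(G)$ of $L$ with $G{\upharpoonright}\sqsubseteq\nu(G)$. Let $G'$ be a kept child of $G$.

- If $G'$ continues a branch not involving $r$, then $G'{\upharpoonright}$ is an argument of the merge that yields $G{\upharpoonright}$. Put $\nu(G')=\nu(G)$.
- Otherwise $G'{\upharpoonright}$ is the body of the binder, or a continuation of the choice, that Definition 4 builds for $G$. That binder or choice is $\sqsubseteq\nu(G)$. Let $\nu(G')$ be the corresponding child of $\nu(G)$.

Put $[G]_r=\widehat{\nu(G)}$ for kept $G$, and give each lost subterm the view of its parent.

Properties (V2) and (V3) are now immediate from the definition of $\sqsubseteq$. Property (V1) holds by construction for edges from parent to child. Consider an edge from a variable to its binder. If the variable is kept, $\nu$ maps this edge to an $\varepsilon$-move. If it is lost, the descent from the binder does not involve $r$, so the two views are equal.

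For (V4), let $S$ be the set of all $\nu(H)$ with $H$ kept and reachable from $G$. It is nonempty, because a lost subterm leads to a binder. Each reachable kept choice has a kept continuation with the same $\nu$. So each element of $S$ is $\nu(H)$ for a reachable $H$ that is not a choice. This element is either $0$, or a binder or variable with an $\varepsilon$-move to $\nu(H')\in S$, where $H'$ is the successor of $H$. Thus $\varepsilon$-moves from $S$ never reach a choice, and (V1) gives $[G]_r=0$. ∎

### 3.4 Projection Adds No Behaviours

We first check that $\mathrm{avail}$ means what it should.

**Lemma 12 (Available messages).** *Let $u$ follow a path from $G$ and contain no event of $q$. If $u$ contains a send from $s$ to $q$, and the first such send carries $m$, then $q\triangleleft s?m\in\mathrm{avail}(\{q\},\emptyset,G)$.*

*Proof.* The first edge from $s$ to $q$ on the path carries $m$, and its send occurs. Let $\pi$ be the part of the path before that edge.

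Walk along $\pi$ with a set $B$, initially $\{q\}$, and add the receiver of each edge whose sender is in $B$. Once a role is in $B$, none of its further events occurs. This is true of $q$, and if a send does not occur, then neither does its receive nor any later event of the receiver. Hence $s\notin B$ at the end of $\pi$.

Cutting cycles out of $\pi$ can only shrink the final set $B$, so we may assume that $\pi$ visits no subterm twice. Now unfold $\mathrm{avail}(\{q\},\emptyset,G)$ along $\pi$. Its first argument is always the current $B$. The case $t\in T$ never arises, since $\pi$ would then visit the binder of $t$ twice. At the end of $\pi$, the receive $q\triangleleft s?m$ is inserted because $s\notin B$. It is not removed on the way back, because $\pi$ has no edge from $s$ to $q$. ∎

Call a finite word $w$ *readable at $G$* if it is FIFO and every $A_r$ can read $w|_r$ from $[G]_r$.

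**Lemma 13 (Replay).** *Every word readable at $G$ follows a path from $G$.*

*Proof.* The empty word follows the empty path, so let $w$ be nonempty. Call a role *active* if it has an event in $w$. By (V4), some path from $G$ involves an active role. Let $d$ be the least length of such a path. We use lexicographic induction on $(|w|,d)$, for all $G$ at once.

*Choosing an edge.* If $G$ is a choice with an active sender, then by (V2) the sender's first event is the send of some branch. Take that branch. Otherwise, take the first edge of a path that attains $d$. Let $G'$ be the target of the edge.

If the edge involves no active role, then $w$ is readable at $G'$ by (V1), and $d$ has decreased. Induction gives a path from $G'$, and we prefix the edge to it. So assume that the edge is $p\to q{:}m$ with $p$ or $q$ active. By our choice, $w|_p$ is empty or begins with $p\triangleright q!m$.

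*The receiver agrees.* We claim that $w|_q$ is empty or begins with $q\triangleleft p?m$. Let $e$ be the first event of $q$, and let $u$ be the part of $w$ before it. By (V3), $e$ is a receive $q\triangleleft s?m'$. As $w$ is FIFO, $u$ contains a send from $s$ to $q$, and the first one carries $m'$. If $s=p$, then $m'=m$, as claimed.

Suppose $s\ne p$. Delete from $u$ the first event of $p$, if there is one. The result is FIFO, because $q$ receives nothing in $u$. By (V1), it is readable at $G'$. It is shorter than $w$, so by induction it follows a path from $G'$. Lemma 12 now gives $e\in\mathrm{avail}(\{q\},\emptyset,G')$, contradicting (V3).

*Removing the exchange.* Delete from $w$ the first events of $p$ and of $q$, where they exist. This removes the first send on the channel from $p$ to $q$, together with the first receive on that channel if there is any. The result is therefore FIFO and shorter than $w$, and by (V1) it is readable at $G'$. By induction it follows a path from $G'$. Prefixing the chosen edge gives a path that $w$ follows. ∎

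### 3.5 Proof of Theorem 9(a)

By (V1), every word that follows a path from $\mathbf G$ is a trace of $\mathcal A$. By Lemma 13, every finite trace follows such a path. So, by Lemma 6(3), the finite traces of $\mathcal A$ are exactly the finite prefixes of words in $\mathcal C$. An infinite word is a trace exactly when all its finite prefixes are. Hence $\mathcal L(\mathcal A)$ and $\overline{\mathcal C}$ have the same infinite words.

By Lemma 6(2) and (V1), a finite word of $\mathcal C$ leaves all channels empty and every $A_r$ in the view of a subterm $0$. That view is final by (V4). Thus $\mathcal C\subseteq\mathcal L(\mathcal A)$.

Every finite trace extends to a word of $\mathcal C$, and a trace determines its run, so $\mathcal A$ is deadlock free. Finally, a finite maximal trace has no proper extension, because final states have no transitions. It therefore lies in $\mathcal C$ itself. ∎

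## 4 Infinite Executions

We now determine when $\overline{\mathcal C}=\mathcal C$.

**Example 14 (The printed theorem fails).** The type

$$\mu t.\ \big(p\to q{:}a.\ t\ +\ p\to q{:}b.\ r\to s{:}m.\ 0\big)$$

is projectable. For $r$ and $s$ the first branch is dropped, which gives $\mu t.\,s!m.0$ and $\mu t.\,r?m.0$. An implementation must let $r$ send at once, and it must let $p$ choose $a$ forever. So it has the trace

$$(r\triangleright s!m)\,\big((p\triangleright q!a)(q\triangleleft p?a)\big)^\omega .$$

This word is not in $\mathcal C$, since the only infinite path does not involve $r$.

*Proof of Theorem 9(b).* **Suppose that $\mathbf G$ postpones no send.** By (a), it suffices to show $\overline{\mathcal C}\subseteq\mathcal C$. Let $N$ be the number of subterms. We first show that a finite word $u$ that follows a path $\pi$ already follows the first $N|u|$ edges of $\pi$.

Call an edge *used* if its send occurs. There are at most $|u|$ used edges, so it suffices to rule out a stretch of $N$ unused edges before a used one. Such a stretch contains a cycle. Among the occurring events on edges after the stretch, let $e$ be the earliest in $u$. It is a send, by some role $r$, because every receive comes after its send. All events of $r$ that precede $e$ on $\pi$ occur, and they come before $e$ in $u$. So none of them lies in the stretch, or between the stretch and $e$. Then $\mathbf G$ postpones a send, a contradiction.

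Now let $w\in\overline{\mathcal C}$ be infinite. Its prefix $w_n$ of length $n$ follows a finite path $\pi_n$ from $\mathbf G$, and the lengths of these paths are unbounded. By König's lemma, there is an infinite path $\rho$ each of whose finite prefixes begins infinitely many $\pi_n$. Given $k$, choose $n\ge k$ such that $\pi_n$ and $\rho$ share their first $Nk$ edges. The word $w_k$ follows $\pi_n$, hence these edges, hence $\rho$. So $w$ follows $\rho$, and $w\in\mathcal C$.

**Suppose that $\mathbf G$ postpones a send.** Let $\gamma$ be the cycle and $\sigma$ the path of Definition 8, both starting at $G$. Let $x$ be an edge leaving the end of $\sigma$, let $e$ be its send, and let $\rho$ lead from $\mathbf G$ to $G$. Put

$$w=\mathrm{word}(\rho)\ e\ \mathrm{word}(\gamma)^\omega .$$

Each finite prefix of $w$ follows $\rho\gamma^n\sigma x$ for large $n$, and so is a prefix of a word in $\mathcal C$. Any CSM with language $\mathcal C$ thus has all these prefixes as traces. Each prefix leads to finitely many configurations, so by König's lemma $w$ is in the language of that CSM.

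However, $w\notin\mathcal C$. For every role $p$, the word $(\rho\gamma^\omega)|_p$ is a prefix of $w|_p$, and at each choice the sender's next event determines the branch. So the only infinite path from $\mathbf G$ that $w$ could follow is $\rho\gamma^\omega$. But $w|_r=\rho|_r\,e$ is longer than $(\rho\gamma^\omega)|_r=\rho|_r$. ∎

**Remark 15.** The load balancer postpones no send. Neither does any type that can be projected without dropping. Indeed, a cycle not involving $r$ then either meets a loop that projects to $0$, or is mapped by $\nu$ to a cycle of $\varepsilon$-moves. In both cases its view is $0$, whereas a postponed send would give that view a transition by (V1). So the printed theorem holds in full for the preliminary projection of [10].

## 5 Related Work

**The original proof.** The projection, the analysis of available messages and the soundness statement are due to Majumdar et al. [10]. Lemmas 6 and 12 are versions of facts they also use. To revise the path after a send, their proof introduces blocked languages, extended local types and a second projection operator, and it appeals to prophecy variables. It then passes through run mappings and control flow agreement. Lemma 13 makes all of these unnecessary.

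**Complete characterisations.** The closest later proof is that of Li, Stutz, Wies and Zufferey [6], who characterise implementability by conditions on a subset construction. Properties (V2) and (V3) are syntactic counterparts of their Send Validity and Receive Validity. Their invariant is that the sets of paths compatible with the individual roles have a common element. A receive is shown to preserve these paths, while a send requires a new one to be constructed by a further induction.

This line of work has been extended to infinite-state protocols [7], mechanised with simplified arguments [8], and generalised to other networks [9]. Its results are broader than ours. To derive Theorem 9 from them, one would still have to connect the syntactic projection to their conditions, which is the kind of work done by Lemma 11. Our saving is in the soundness argument itself, which needs neither sets of paths nor the replacement of a path.

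**Infinite words.** The defect in the infinite-word semantics, and the remedy of letting the path depend on the prefix, are due to Li and Wies [8]. Example 14 shows that the defect already affects types projectable in the sense of [10]. We have not seen the criterion of Theorem 9(b) stated before.

**Reordering arguments.** Moving an exchange to the front of an execution is a familiar idea. It underlies the transition semantics of global types of Deniélou and Yoshida [3], in which independent actions may pass a prefix. Arguing about the part of an execution just before an offending receive resembles the borderline violations of Bouajjani et al. [1]. Di Giusto, Lozes and Urso [4] relate asynchronous to synchronous realisability. Masters and Yoshida [11] give general criteria on a projection from which the safety and liveness of typed programs follow.

## 6 Conclusion

We have proved generalised projection sound by replaying executions against the global type. Projection enters only through four properties of a map from global subterms to local states, and one induction then shows that all roles agree on a path. The proof gives the corrected theorem for every projectable type, and the original statement for exactly those that postpone no send.

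## A Properties of the Execution Language

*Proof of Lemma 6.* (1) If $w\preceq\mathrm{word}(\rho)$, then $w$ follows $\rho$, because swaps preserve the FIFO property and each role's subword.

For the converse, use induction on $|w|$. The empty word is trivial. Let $w=ue$, where $e$ is an event of $r$, and suppose $uz\sim\mathrm{word}(\rho)$. Then $uz$ is FIFO, and the first event of $r$ in $z$ is $e$. We move $e$ to the front of $z$, past events of other roles. A swap with the preceding event $f$ is forbidden only if $e$ and $f$ are a send and a receive on a channel that is empty just before $f$.

- The receive cannot be $f$, because the word is FIFO.
- If the receive is $e$, its channel is nonempty after $u$, because $ue$ is FIFO. It stays nonempty up to $e$, because $r$ has no event in between.

So all these swaps are allowed, and $ue\preceq\mathrm{word}(\rho)$.

(2) For finite words, $w\sim v$ holds exactly when $w\preceq v$ and $|w|=|v|$. An infinite word follows $\rho$ exactly when each of its finite prefixes follows a finite prefix of $\rho$. Both claims now follow from (1).

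(3) By (2), every prefix of a word in $\mathcal C$ follows a path from $\mathbf G$. Conversely, let the finite word $w$ follow a path $\rho_1$ from $\mathbf G$, which we may take to be finite. Extend it to a maximal path $\rho_1\rho_2$. By (1), $wz\sim\mathrm{word}(\rho_1)$ for some $z$. The word $wz\,\mathrm{word}(\rho_2)$ is FIFO, agrees with $\rho_1\rho_2$ on every role, and is infinite exactly when $\rho_2$ is. By (2), it lies in $\mathcal C$. ∎
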